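# Covering Circle Graphs by Cliques: Approximation and Integrality Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splitting a set of chords of a circle into the fewest groups of pairwise crossing chords is the minimum clique cover problem on circle graphs. Keil and Stewart proved it NP-hard in 2006 and gave a logarithmic approximation. We give a randomized polynomial-time algorithm with ratio $O((\log^* n)^2)$, measured against the natural linear programming relaxation. We also construct circle graphs on which this relaxation is off by a factor $\Omega(\log^* n)$. The integrality gap is therefore $(\log^* n)^{\Theta(1)}$: it is unbounded, but it grows more slowly than every fixed iterate of the logarithm.

## 1. Introduction

Given a set of $n$ chords of a circle, one may ask for the least number of groups into which it can be split so that any two chords in a group cross. In the intersection graph of the chords, called a *circle graph*, this is the clique cover number $\theta$. Allowing nonnegative weights on the cliques gives the fractional clique cover number $\theta^*$. We study how well $\theta$ can be approximated, and how large the *integrality gap* $\theta/\theta^*$ can be.

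On the algorithmic side, maximum cliques and maximum independent sets of circle graphs can be found in polynomial time [5], while coloring is NP-hard [4]. Keil and Stewart [8] showed that computing $\theta$ is also NP-hard, and gave an $O(\log n)$-approximation. Shahrokhi [14] sharpened the ratio to $O(\log\alpha)$, where $\alpha$ is the independence number. Both algorithms apply to larger graph classes, and we know of no better published ratio for circle graphs.

Every graph satisfies $\alpha\le\theta^*\le\theta$. For circle graphs the largest value of $\theta$ in terms of $\alpha$ has order $\alpha\log\alpha$; see Kostochka [10] and Kostochka and Kratochvíl [11]. So no analysis that compares a cover with an independent set can beat the logarithm. It is natural to ask whether $\theta^*$ is a much better lower bound, and whether it is always within a constant factor of $\theta$. We show that the answer to the first question is yes and to the second is no.

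### 1.1. Notation and chains

Cutting the circle turns each vertex into an open interval $p=(x_p,y_p)$ of length $|p|$, with all endpoints distinct. Two vertices are adjacent when their intervals meet and neither contains the other. Such a representation can be computed from the graph [15].

We also regard $p$ as a point of the plane, and write $p<q$ if $x_p<x_q$ and $y_p<y_q$. Chains and antichains refer to this order. A clique is then exactly a chain whose intervals have a common point. We call such a point an *anchor* of the clique, and choose it distinct from all endpoints.

We use Dilworth's theorem [3] in its weighted form. If the points have nonnegative rational demands, the least total weight of a family of chains meeting all demands equals the largest total demand of an antichain. An optimal family can be found in polynomial time, and it can be taken integral when the demands are.

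A heaviest clique can be found by computing a heaviest chain for each anchor. Hence an optimal fractional clique cover is computable in polynomial time [6]. Logarithms are binary, and $\log^* n$ is the number of times the logarithm must be applied to $n$ to reach a value at most 1.

### 1.2. Our results

In §2 we round fractional covers by chains that are confined to nested vertical strips. If each chain may use a slightly wider strip, then a constant multiple of the budget buys an integral partial cover, and the remaining points need only about half of the budget.

In §3 we deduce that $\theta=O((\log^* n)^2)\,\theta^*$ for every circle graph, and that such a cover can be found in expected polynomial time. The proof reduces an instance with $2^D$ anchors to instances with $2^{O(\log^* n\,\log^2D)}$ anchors. We then show that $\theta/\theta^*$ can be $\Omega(\log^* n)$.

Several ingredients have known sources.

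- Lemma 1 is a form of the zero-one principle for sorting networks [9], in the spirit of the Okamura–Seymour theorem [12].
- Splitting a sparse planar set into few chains and a set of small height is the Erdős–Szekeres argument. Alberti, Csörnyei and Preiss [1] use it in a related way.
- Repeated sampling of a fractional cover resembles quasi-uniform sampling [16, 2].
- The lower bound is related to the digit construction of Pach and Tardos [13] and to the gap examples for weighted $k$-server of Gupta, Kumar and Panigrahi [7].

## 2. An algorithm for chains in nested strips

Fix a sufficiently large integer $D$, put
$$L=40D,\qquad R=D^{10},\qquad \rho=R^8,$$
and let $u\ge\rho$. The *strips of level* $s\ge0$ are the sets $[a\rho^su,(a+1)\rho^su)\times\mathbb R$ with $a\in\mathbb Z$. We write $|z|$ for the width of a strip $z$. A strip of positive level is the union of $\rho$ *children*.

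A *budget* $m$ is a nonnegative function on the strips of some consecutive levels. A *fractional cover with budget* $m$ of a finite point set is a weighted family of chains that covers every point with weight at least 1. Each chain is assigned to a strip containing it, and the weight assigned to $z$ is at most $m(z)$. The cover is *integral* if all weights are 1. We write $m^+(Z)$ for the sum of $m$ over the children of $Z$, so the levels of $m^+$ are those of $m$ shifted up by one.

**Theorem 1.** *Let $m$ be a budget on at most $D$ levels with $m(z)\le3D|z|$. Let $P$ be a finite set of points with distinct coordinates, given with a fractional cover with budget $m$. Then $P$ can be partitioned into*

- *a set with an integral cover with budget $250\,m^+(Z)+|Z|/D^3$, and*
- *a set with a fractional cover with budget $m^+(Z)/2+|Z|/D^3$.*

*Both covers can be found in expected time polynomial in the input size, $D$, the number of strips involved and their total budget.*

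We treat separately each strip $T$ of the highest level of $m^+$. The strips inside $T$ on which $m^+$ is defined are called *classes*. There are at most $\rho^D$ classes, and a point lies in at most $D$ of them. An amount charged to a class $Z$ is *negligible* if it is $O(|Z|/D^5)$.

Round $m$ up to integers. This changes $m^+(Z)$ by at most $\rho\le|Z|/\rho$, which is negligible, and now $m(z)\le4D|z|$.

**Description of the algorithm.**

1. Replace the fractional cover by routes that cross in only one direction (§2.1).
2. Cover certain exceptional points at negligible cost, and classify the others as quiet or busy (§2.2).
3. Sample routes, and cover fractionally the quiet points that they miss (§2.3).
4. Cover all busy points integrally (§2.4).

### 2.1. Routes

Replace the $y$-coordinates of the points by their ranks, called *times*, and add a time 0. Create a column for each point and an empty column in each smallest strip. Each smallest class also gets a further empty last column, called a *wall*. Thus the last column of every class is a wall. Columns are numbered from 1, and a *position* $q=(i,j)$ consists of a column and a time. Put $q^-=(i-1,j)$.

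A *route* is a nondecreasing map from times to columns. The points that it visits form a chain. A route is *left of* $(i,j)$ if its column at time $j$ is less than $i$.

The *height function* $h(i,j)$ of a weighted family of routes is the weight in columns at most $i$ at time $j$. It vanishes for $i=0$, is nondecreasing in $i$, and is nonincreasing in $j$. We call any such function *monotone*. The weight through $q$ is $\partial h(q)=h(q)-h(q^-)$.

**Lemma 1.** *Let $G$ be an integer monotone function. Put $\partial G(i,0)$ tokens in each column $i$, and order the tokens linearly. The tokens can be moved to the right, possibly out of the grid, so that their height function is $G$ and the following hold.*

*(a) If a token precedes another and is weakly left of it at some time, it stays weakly left of it.*

*(b) The height function $H$ of each initial segment of the order satisfies*
$$H(i,j)=\min\{H(i,j-1),\ H(i-1,j)+\partial G(i,j)\}\qquad(i,j\ge1).$$

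*Proof.* At time $j$, fill the columns from left to right. A token is available for column $i$ if it was in a column at most $i$ at time $j-1$ and has not yet been placed. There are $G(i,j-1)-G(i-1,j)\ge\partial G(i,j)$ such tokens. Place the first $\partial G(i,j)$ of them. Both properties follow directly from this rule. ∎

Extend the chains assigned to $z$ to routes in $z$ that avoid the walls, and pad their total weight to $m(z)$. Let $g_z$ be their height function. Apply Lemma 1 to $\sum_z\lfloor2Lg_z\rfloor$, giving *home* $z$ to the tokens contributed by the $z$-th term at time 0. Order the tokens by their homes in *post-order*: from left to right, with each strip after its substrips.

The sum of the terms up to $z$ satisfies (b) with $\le$ in place of equality. By induction it is at most the height function of the corresponding tokens. Hence no token leaves its home.

From now on, "the routes" are the routes of these tokens. The *class of a route* is the parent of its home. They have the following properties:

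- every point lies on at least $2L-D\ge L$ routes;
- exactly $2Lm^+(Z)$ routes have class $Z$;
- at most $D^4|z|$ routes have their home inside a given strip $z$.

### 2.2. Wires and cells

Fix a class $Z$. A route is *inner* if its home is a proper substrip of $Z$, and *outer* if its home contains $Z$. No other route enters $Z$. Inner routes precede outer ones.

At each time, sort the inner routes by column, breaking ties by their order. *Wire* $w$ follows whichever inner route is currently the $w$-th. Let $o(w,j)$ be the number of outer routes strictly left of wire $w$ at time $j$. By Lemma 1(a), this set of routes shrinks as $j$ grows. It grows with $w$. The *cell* of $(w,j)$ is
$$(c,r)=\bigl(\lceil w/R\rceil,\ -\lfloor o(w,j)/R^2\rfloor\bigr).$$

A point that lies on inner routes occupies consecutive wires, all with the same value of $o$. Its cell is that of its first wire. When an antichain is read from left to right, every route through or left of a point is left of the next point. So the points occupy disjoint sets of wires, $c$ is nondecreasing, and $r$ is nonincreasing.

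*Mark* the cell of $(w,j)$ whenever wire $w$ changes its route between times $j$ and $j+1$. Two inner routes exchange places at most once, and only if their homes lie in the same child of $Z$. So the set $M_Z$ of marked cells has size at most $\rho(D^4|Z|/\rho)^2$. With $n_Z=\lceil|Z|/R^3\rceil$, this gives
$$R\,|M_Z|\le n_Z^2.\tag{1}$$

Call a set of cells *increasing* if it is strictly increasing in both coordinates. Remove increasing sets of more than $n_Z$ cells from $M_Z$ for as long as possible. By (1), at most $n_Z$ sets are removed. Extend each to the graph of a nondecreasing function $f$, and let $\chi(c,r)$ count those with $f(c)>r$. Let $\psi(c,r)\le n_Z$ be the largest size of an increasing set of remaining marked cells $(c',r')$ with $c'\le c$ and $r'\le r$. Raising $c$ or $r$ by one raises $\psi$ by 0 or 1.

A cell is *steep* if $\psi(c,r)>\psi(c-1,r)$. Its *label* is $(c,\ c-\psi,\ \chi)$. All three entries are nondecreasing along an antichain. We will need the following fact.

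(∗) *No marked cell lies between two unmarked, nonsteep cells with the same label.*

Indeed, suppose $(c,r)$ is marked and $r_1<r<r_2$. If this cell was removed, then $\chi(c,r_1)>\chi(c,r_2)$. Otherwise $\psi(c,r_2)\ge\psi(c-1,r_1)+1=\psi(c,r_1)+1$.

A point is *exceptional* if, for some class, its cell is steep or it lies on a wire whose number is a multiple of $R$.

**Lemma 2.** *The exceptional points have an integral cover with negligible budget.*

*Proof.* The wires of $Z$ numbered by multiples of $R$ give at most $D^4|Z|/R$ chains.

Now take an antichain of points whose cells for $Z$ are steep, and let $\Delta o$ be the increase of $o$ along it. Join their cells by a lattice path going right and down. It has $b\le\Delta o/R^2+1$ down steps. A right step into a steep cell raises $\psi$, so there are at most $n_Z+b$ such steps. The path therefore contains at most $n_Z+2b+1$ steep cells. Each holds at most $R$ points of the antichain.

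For an antichain in $T$, the values $\Delta o$ for the classes of one level count disjoint sets of routes. So an antichain of points that are steep for some class has size at most
$$\sum_Z R(n_Z+3)+D\cdot\frac{2D^4|T|}{R}=O(|T|/D^5).$$
Apply Dilworth's theorem and assign the resulting chains to $T$. ∎

A point that is not exceptional is *busy* if at least $L/2$ of the routes through it have a class for which its cell is marked. Otherwise it is *quiet*.

### 2.3. Quiet points

**Lemma 3.** *Sample every route independently with probability $1/D$. With probability at least $1/2$, at most $240m^+(Z)+|Z|/D^5$ routes of each class $Z$ are sampled, and the quiet points on no sampled route have a fractional cover with budget $m^+/2$.*

*Proof.* If $X$ is a sum of independent indicators with coefficients in $[0,3/2]$, then $\mathbb E e^X\le e^{3\mathbb EX}$. Hence
$$\Pr[X>3\,\mathbb EX+t]\le e^{-t}.\tag{2}$$

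Say that $Z$ is *good* for a quiet point $p$ if $p$ lies on at least $L/4$ inner routes of $Z$ and its cell is unmarked. Consider the classes with fewer than $L/4$ inner routes through $p$. Together they account for fewer than $L/4$ routes through $p$, since all of these are inner for the largest such class containing $p$. So at least $L/4$ routes through $p$ have good classes.

For each good class $Z$, give $p$ a *$Z$-demand* equal to $4/L$ times the number of routes of class $Z$ through $p$. These demands sum to at least 1. By Dilworth's theorem, it suffices to bound the total $Z$-demand of an antichain of missed points for which $Z$ is good.

Cut such an antichain into *runs*, the maximal sets of points with a common label. Let a run go from $p$ to $q$. Its wires are those from the first wire of $p$ to the last wire of $q$. For such a wire $w$ and $y_q\le j\le y_p$, the value $o(w,j)$ lies between its values at $p$ and $q$. Since neither point is exceptional, the cell of $(w,j)$ lies between their cells.

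By (∗), the route on wire $w$ at these times is determined by $w$ and the label. Different runs use disjoint sets of routes. Indeed, the routes of a run are weakly left of $q$ at time $y_q$, while those of a subsequent run are strictly right of $q$ at an earlier time.

The *pattern* of the antichain lists the label, first wire and last wire of each run. The entries of the labels are nondecreasing and lie between 0 and $O(D^4|Z|/R)$. So there are at most $s$ runs, for some $s=\Theta(|Z|/D^6)$. The wire numbers form a nondecreasing sequence bounded by $D^4|Z|=O(Rs)$. Hence there are $R^{O(s)}\le e^{t/2}$ patterns, where $t=|Z|/D^5$. The set of possible patterns is fixed before sampling.

Divide the wires into blocks of $L/8=5D$ consecutive wires, and fix a pattern. A block inside a run is *empty* if none of its routes is sampled. These events are independent, and each has probability at most $e^{-5}$. Give the block a coefficient equal to $4/L$ times the number of routes of class $Z$ that the run has in this block and its two neighbors. Each coefficient is at most $3/2$, and their sum is at most $24m^+(Z)$.

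A missed point occupies at least $L/4$ consecutive wires, so each of its wires lies in or next to an empty block. The demand of the antichain is therefore at most the sum of the coefficients of the empty blocks. By (2) and a union bound over patterns, with probability at least $1-e^{-t/2}$ every such demand is at most $72e^{-5}m^+(Z)+t$.

To absorb $t$, we arrange at the outset that $m^+(Z)\ge100|Z|/D^5$, by adding $100|z|/D^5$ to each $m(z)$ before rounding. This change is negligible and preserves $m(z)\le4D|z|$. Since $72e^{-5}<0.49$, the demand is then at most $m^+(Z)/2$.

Finally, the expected number of sampled routes of class $Z$ is $80m^+(Z)$, and (2) applies to this number too. As $t\ge\rho$ and there are at most $\rho^D$ classes, all these bounds hold together with probability at least $1/2$. ∎

### 2.4. Busy points

**Lemma 4.** *The busy points have an integral cover with budget $4m^+$ plus a negligible amount.*

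*Proof.* For a busy point $p$, let $Z(p)$ be the smallest class for which the cell of $p$ is marked. At least $L/2$ routes through $p$ have classes containing $Z(p)$.

A *segment of $Z$* is the set of all busy points with $Z(p)=Z$ that have a given cell and a given first wire. It is a chain, and by (1) there are at most $n_Z^2$ nonempty segments of $Z$. Write $\sigma<\sigma'$ if every point of $\sigma$ is less than every point of $\sigma'$. While there is a $<$-sequence of more than $n_Z$ segments of $Z$, cover it by one chain and remove it. This uses at most $n_Z$ chains in $Z$, a negligible number. Call the remaining busy points *live*.

We will build an integer monotone function whose routes visit all live points. Then we show that Lemma 1 realizes it by tokens that stay in their classes.

*The function.* Let $h_Z$ be the height function of the routes of class $Z$. Put $h=\sum_Zh_Z$ and $\kappa=2/L$, and let $b(i,j)$ count the walls among the first $i$ columns. Define
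$$F_Z=\lfloor\kappa h_Z\rfloor,\qquad F=\sum_ZF_Z+\lfloor h/R\rfloor+Db.$$
Outside $Z$ the function $\kappa h_Z$ equals 0 or $4m^+(Z)$. Thus, for any set $\mathcal S$ of classes,
$$0\le\sum_{Z\in\mathcal S}(\kappa h_Z-F_Z)\le D.\tag{3}$$

Let $q$ be a position of positive time that is not on a wall. It is *near* a point $p$ if both lie in the same smallest class and fewer than $R^2$ routes are left of exactly one of them. A class is *released at* $q$ if it contains $Z(p)$ for some live point $p$ near $q$. At all other positions no class is released. Put
$$d(q)=\mathbf 1[q\text{ is a live point}]+\sum_{Z\text{ not released at }q}\partial F_Z(q).$$
We consider lattice walks on the pairs $(i,j)$ with $i\ge0$. The right step from $q^-$ to $q$ *crosses* $q$, and $\Delta$ denotes the change of a function along a walk.

**Claim 1.** *On a walk going right and down, the sum of $d$ over the crossed positions is at most $\Delta F+D$.*

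At time 0 we have $d\le\partial F$, so we may ignore that part of the walk. Cut the rest into stretches, ending a stretch as soon as it crosses a wall or has $\Delta h\ge R^2$. The sets of routes to the left are nested along the walk. So every live point crossed by a stretch is near every position that the stretch crosses off the walls.

Let $\mathcal S$ consist of the classes containing $Z(p)$ for some live point $p$ of the stretch. There are at most $\kappa\sum_{Z\in\mathcal S}\Delta h_Z$ such points. By (3), the sum of $d$ on the stretch is at most $\sum_Z\Delta F_Z+D$. On every stretch but the last, $\lfloor h/R\rfloor+Db$ grows by at least $D$. This proves the claim.

Let $G_0(\beta)$ be the maximum, over all right-down walks from some $\alpha$ to $\beta$, of $F(\alpha)$ plus the sum of $d$ on the walk. The empty walk is allowed. Then $G_0$ is an integer monotone function, and
$$\partial G_0\ge d,\qquad F\le G_0\le F+D.\tag{4}$$
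Obtain $G$ from $G_0$ by adding, for each class $Z$, a *buffer* of $R^2n_Z$ constant routes in the last column of $Z$.

Apply Lemma 1 to $G$. In each column $i$, assign $\partial F_Z(i,0)$ of the initial tokens to the class $Z$, which is possible by (4). Assign all remaining tokens to $T$, and order the tokens by class in post-order.

The tokens visit all live points. Each class $Z$ gets $4m^+(Z)$ tokens, and $T$ gets at most
$$D^4|T|/R+D|T|/\rho+D+\sum_ZR^2n_Z$$
more, a negligible number. It remains to prove the following.

**Claim 2.** *The tokens of a class $Z_0\ne T$ never leave $Z_0$.*

Call the classes up to and including $Z_0$ in post-order *early*, and the others *late*. Use the same words for their routes and tokens. Let $h_e$ and $h_l$ be the height functions of the early and late routes. Let $Y$ be the sum of $F_Z$ over the early classes, and let $H$ be the height function of the early tokens.

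Let $\beta$ be the last column of $Z_0$ at the last time. There are exactly $Y(\beta)$ early tokens, so we must show that $H(\beta)\ge Y(\beta)$.

We have $H=Y$ when $i=0$ or $j=0$. Unrolling Lemma 1(b) gives a walk $\pi$ that goes right and up, starts at such a pair $\alpha$, ends at $\beta$, and satisfies $H(\beta)=Y(\alpha)+\sum\partial G$. Here and below, sums run over crossed positions. Define the *loss* of a subwalk as $\Delta Y-\sum\partial G_0$. It suffices to show that the loss of $\pi$ is at most the total size of the buffers that it crosses.

Call a crossed position a *hole* if some early class is released there. By (4), a step crossing a hole has loss at most $D$, and every other step has loss at most 0.

On any subwalk, $\sum\partial G_0$ is nonnegative. It is also at least
$$\Delta G_0\ge(\kappa+1/R)\Delta h-2D-1.$$
A convex combination of these two bounds gives $\sum\partial G_0\ge\kappa\Delta h-2D-1$. Since $\Delta Y\le\kappa\Delta h_e+D$, we obtain
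$$\text{loss}\le\kappa\min\{\Delta h_e,\,-\Delta h_l\}+4D.\tag{5}$$

Let $q_1$ be the first hole of $\pi$. Given $q_a$, let $q_{a+1}$ be the first subsequent hole $q$ such that
$$h_e(q^-)-h_e(q_a^-)>4R^2\quad\text{and}\quad h_l(q_a^-)-h_l(q^-)>4R^2.$$
Apply (5) from $q_a^-$ until just before the last hole preceding $q_{a+1}$. It shows that the loss between $q_a^-$ and $q_{a+1}^-$ is at most $4\kappa R^2+5D\le R^2$. The same bound holds after the last selected hole. So the loss of $\pi$ is at most $R^2$ times the number of selected holes.

For each $q_a$, choose a live point $p_a$ near it with $Z(p_a)$ early. The hole lies in $Z(p_a)$, so $\pi$ later crosses the buffer of $Z(p_a)$. It is therefore enough to show that each class $Z$ occurs at most $n_Z$ times as $Z(p_a)$. This follows if the corresponding segments form a $<$-sequence, which we now verify.

Let $p=p_a$ and $p'=p_{a'}$, where $a<a'$ and $Z(p)=Z(p')=Z$. By nearness, more early routes are left of $p'$ than of $p$. Also, there is a set $S$ of more than $2R^2$ late routes that are left of $p$ but not of $p'$. Inner routes of $Z$ are early, so the routes of $S$ are outer.

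Take an early route that is left of $p'$ but not of $p$. Its home is comparable with $Z$ under inclusion. Since substrips of early classes are early, its home is properly contained in the home of each route of $S$. It therefore precedes these routes. It is strictly left of them at time $y_{p'}$ and strictly right of them at time $y_p$. Lemma 1(a) forces $y_p<y_{p'}$.

Let $w$ and $w'$ be the first wires of $p$ and $p'$. If $w'\le w$, then every outer route left of $p'$ is left of $p$, and no more inner routes are left of $p'$ than of $p$. This contradicts the count of early routes. Hence $w<w'$.

Finally, let $v$ and $v'$ belong to the segments of $p$ and $p'$. Along a segment, the sets of outer routes to the left are nested, and their sizes differ by less than $R^2$. So some route of $S$ is left of $v$ and not left of $v'$. From time $y_{v'}$ on, this route is weakly right of wire $w'$, and hence of wire $w$. Therefore $y_v<y_{v'}$. Together with $w<w'$, this gives $v<v'$, which proves the claim and the lemma. ∎

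*Proof of Theorem 1.* The integral cover consists of the chains of Lemmas 2 and 4 and the sampled routes of Lemma 3. The remaining points are covered fractionally by Lemma 3. For large $D$, the negligible amounts charged to $Z$ total at most $|Z|/D^3$.

All steps are greedy procedures, longest path computations or applications of Dilworth's theorem. A sample can be tested by computing heaviest antichains, and we repeat the sampling until it succeeds. ∎

## 3. Integrality gap and approximation for circle graphs

**Theorem 2.** *The largest value of $\theta/\theta^*$ over circle graphs with $n$ vertices is $O((\log^* n)^2)$ and $\Omega(\log^* n)$.*

The two bounds have independent proofs.

### 3.1. The upper bound

**Lemma 5.** *Let $D$ be sufficiently large, and let $1/\varepsilon$ be an integer between 12 and $D$. Suppose we are given a fractional clique cover of weight $k$ with at most $2^D$ distinct anchors. Then we can find $O(k/\varepsilon)$ cliques and a partition of the vertices that they miss, with the following property. The parts have fractional clique covers of total weight $(1+O(\varepsilon))k$, each using $2^{O(\varepsilon^{-1}\log^2D)}$ anchors.*

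*Proof.* Split the cliques into copies of weight at most $\varepsilon$. Move the endpoints within $[0,4k]$, keeping their order, so that an anchor carrying weight $w$ becomes an endpoint-free interval of length $w+2k2^{-D}$. Lay the weights of its cliques end to end in the middle of this interval, and anchor each clique at the left end of its piece. Any interval of length $\lambda$ now contains anchors of weight at most $\lambda+\varepsilon$.

Let $\lambda_0=\max\{\varepsilon,k2^{-D}\}$. Delete a vertex $p$ from each clique whose anchor is at distance less than $\lambda_0$ from an endpoint of $p$. Each vertex loses weight at most $4\varepsilon$.

Take $\rho$ from §2, and put $r=\lceil2\log D\rceil$ and $\Gamma=2\rho^{r+4}$. A member $p$ of a clique with anchor $c$ is a *left member* if $c-x_p\le|p|/\Gamma$, a *right member* if $y_p-c\le|p|/\Gamma$, and a *central member* otherwise.

A vertex is *left* if it is a left member of cliques of total weight at least $\varepsilon$. *Right* vertices are defined symmetrically, and all other vertices are *central*.

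*Central vertices.* Keep only the central members of the cliques, and divide the weights by $1-6\varepsilon$. This covers the central vertices. If $p<q$ are central members of one clique, then $|p|>c-x_q>|q|/\Gamma$, and symmetrically $|q|>|p|/\Gamma$.

Choose $a,a'\in\{0,\dots,1/\varepsilon-1\}$ independently and uniformly. Partition the vertices by length at the thresholds $\Gamma^{a+j/\varepsilon}$, $j\in\mathbb Z$. Then partition those with lengths in $[\lambda,\lambda\Gamma^{1/\varepsilon})$ by left endpoint, at the thresholds $(a'+j/\varepsilon)\lambda\Gamma^{1/\varepsilon}$. In each stage a clique is cut into at most two pieces, and it is cut with probability at most $\varepsilon$. So for some $a,a'$ the total weight grows by a factor at most $(1+\varepsilon)^2$.

Within a part, each anchor is at distance more than $\lambda/\Gamma$ from the endpoints of its members. It can therefore be moved to a multiple of $\lambda/\Gamma$. This leaves $O(\Gamma^{1+1/\varepsilon}/\varepsilon)=2^{O(\varepsilon^{-1}\log^2D)}$ anchors, as required.

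*Left vertices.* We cover these by $O(k/\varepsilon)$ cliques. The right vertices are handled by reflecting the line.

Keep only the left members of the cliques, and divide the weights by $\varepsilon$. Use the strips of §2 with $u=\rho^2\lambda_0$. Consider a clique with anchor $c$ and least member $p$, and let $\delta=c-x_p\ge\lambda_0$. All its members have their left endpoint in $[c-\delta,c]$, and have length at least $y_p-c\ge\rho^{r+4}\delta$.

Take the least level $s$ whose strips have width at least $\delta$. This width is at most $\rho^2\delta$. Cut the clique into at most two chains, each in one strip of level $s$. Let $m_0(z)$ be the total weight assigned in this way to $z$. Writing $\|\cdot\|$ for the sum over all strips, we have
$$m_0(z)\le(2|z|+\varepsilon)/\varepsilon\le3D|z|,\qquad\|m_0\|\le2k/\varepsilon.$$

Let the *layer* $P_t$ consist of the left vertices with lengths in $[\rho^{t+r+2}u,\rho^{t+r+3}u)$. Only layers with $0\le t<D$ are nonempty. A chain of level $s$ meets only layers $t\ge s$. So $P_t$ has a fractional cover with budget $m_0$ on the levels $0,\dots,t$. All strips used below have width at most $4k$, and those of one level have total width $O(k)$.

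Apply Theorem 1 to each layer $r$ times, each time to the points that are still covered only fractionally. Round $i$ uses the integral budget $n_i$ and leaves the fractional budget $m_i$, where
$$n_i(Z)=250m_{i-1}^+(Z)+|Z|/D^3,\qquad m_i(Z)=m_{i-1}^+(Z)/2+|Z|/D^3.$$
These functions are the same for all layers, and layer $t$ uses them on the levels $i,\dots,t+i$. The bound $m_i(Z)\le3D|Z|$ is preserved, and $\|m_i\|\le\|m_{i-1}\|/2+O(k/D^2)$. Consequently
$$\sum_{i=1}^r\|n_i\|=O(k/\varepsilon),\qquad\|m_r\|=O(k/D).$$

A chain in a strip is a clique if its members are at least as long as the strip is wide. So Dilworth's theorem, applied in the strips of level $t+r$, covers what remains of $P_t$ by $O(k/D)$ cliques. This is $O(k)$ over all layers.

It remains to merge the integral chains of different layers. Fix a round $i$ and a strip $Y$ whose children carry the budget $n_i$. Create $\lfloor n_i(Z)\rfloor$ slots for each child $Z$, and number all the slots from left to right. A child has at most $N=\lceil751D|Y|/\rho\rceil$ slots. In each layer, put the chains assigned to a child into its slots.

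For each integer $a$, take the union over $t$ of the chains of layer $t$ in slot $a+tN$. In such a union, later layers have larger left endpoints and larger lengths, so the union is a chain. Its members have length at least $|Y|$, so it is a clique.

The number of nonempty unions exceeds the number of slots by at most $DN$. Summed over all rounds and strips, this excess is $O(rD^3k/\rho)=O(k)$. The total is therefore $O(k/\varepsilon)$. ∎

*Proof of the upper bound in Theorem 2.* The base case is the divide-and-conquer argument of [8, 14]. Suppose a fractional cover of weight $k$ has at most $2^D$ anchors. Put the anchors in a balanced search tree, and assign each vertex to the highest anchor that it contains. By Dilworth's theorem, the vertices assigned to one anchor can be covered by as many cliques as their independence number. Vertices assigned to different anchors of the same depth are nonadjacent. Since $\alpha\le k$, this gives at most $(D+1)k$ cliques.

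Now start from an optimal fractional cover. We may take $D=\lceil\log 2n\rceil$. Put $1/\varepsilon=12+\log^* n$, and apply Lemma 5 recursively while $D>C\varepsilon^{-2}$, for a large constant $C$.

Each step replaces $D$ by $O(\varepsilon^{-1}\log^2D)$, which is smaller than $D$. While $\log D\ge1/\varepsilon$, the new value is $O(\log^3D)$. Once $\log D<1/\varepsilon$, at most two more steps are needed. So the recursion has depth $O(1/\varepsilon)$, and the total fractional weight at each depth is at most
$$(1+O(\varepsilon))^{O(1/\varepsilon)}\theta^*=O(\theta^*).$$
Each depth contributes $O(\theta^*/\varepsilon)$ cliques, and the base cases contribute $O(\theta^*/\varepsilon^2)$. ∎

**Corollary 1.** *A clique cover of size $O((\log^* n)^2)\,\theta^*$ of a circle graph can be computed in expected polynomial time.*

*Proof.* The subproblems at one depth are vertex-disjoint. In each of them $D\le\lceil\log2n\rceil$, there are $2^{O(D)}$ strips, and the budgets are polynomially bounded. The shifts $a,a'$ are found by trying all pairs. ∎

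### 3.2. The lower bound

The notation of this subsection is independent of the preceding proofs. Fix a power of two $\ell\ge32$. Put $Q=\ell^3$ and $J_i=\ell^{10(\ell+1-i)}$ for $1\le i\le\ell+1$.

For $i\le\ell$, a *setting of level $i$* is a pair $(\sigma,\pi)$ with $\sigma\in\mathbb Z_Q$ and $\pi:\mathbb Z_{J_i}^2\to\mathbb Z_{J_{i+1}}$. Let $S_i$ be the number of these settings. Put $A=J_1^3$, so that $S_iJ_iJ_{i+1}^2\le2^A$, and define
$$K_1=1,\qquad d_i=AK_i,\qquad q_i=2^{d_i},\qquad K_{i+1}=K_iq_iJ_iJ_{i+1}.$$

We first describe a *box of height* $s$. Its *times* are the sequences
$$(\omega,r_\ell,\tau_\ell,\dots,r_1,\tau_1)$$
in lexicographic order, where $0\le\omega<2^s$, $r_i$ is a setting of level $i$, and $0\le\tau_i<q_iJ_i$. Fixing the entries through $r_i$ gives a *period* of level $i$. Fixing $\lfloor\tau_i/J_i\rfloor$ as well gives a *phase* of level $i$. Let $\Phi_i$ be the number of such phases.

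The box has an ordered forest with $\Phi_1$ roots on level 1 and with leaves on level $\ell+1$. The nodes of level $i$ are numbered from left to right, starting at 0, and are grouped into *blocks* of $J_i$ consecutive nodes. A node of level $i\le\ell$ has $q_iJ_i$ blocks of children, so level $i$ has $K_i\Phi_1$ nodes. The ratios $W_i=\Phi_i/(K_i\Phi_1)$ do not depend on $s$, and
$$W_1=1,\qquad W_i/W_{i+1}=S_iJ_iJ_{i+1}^2q_i^2\le2^{3d_i}\quad(i<\ell).\tag{6}$$

At a time with $r_i=(\sigma,\pi)$, node $v$ of level $i$ is *special* if $v\equiv\sigma\pmod Q$. It *points to* member $\pi(v\bmod J_i,\tau_i\bmod J_i)$ of its child block number $\tau_i$.

For each time and each root, follow the pointers to a leaf. If at least $\ell/2$ nodes on the way are special, the pair (leaf, time) is a *point* of the box. A *weak chain* is a set of points that is nondecreasing in both coordinates. The points whose paths use a given node of level $i$ during a given period of level $i$ form a weak chain, because their leaf is an increasing function of $\tau_i$.

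A *tile* of level $i$ is a pair consisting of a node and a phase of that level. Each point belongs to one tile of each level.

**Lemma 6.** *Suppose that a fraction $\beta_i$ of the tiles of level $i$ is selected, and that every point belongs to a selected tile. Then $Q\sum_i\beta_i\ge\ell/4$.*

*Proof.* At each time, give every leaf the value 0. A node whose current tile is selected has value $\ell$. Any other node takes the value of the child it points to, increased by 1 if the node is not special, and capped at $\ell$. The value of a block is the least value of its nodes. On level $i$, values depend only on the entries of the time through $\tau_i$.

Let $e_i$ be the average value of a block of level $i$, over all blocks and times. Then $e_{\ell+1}=0$. Also $e_1>\ell/2$, since a root of value at most $\ell/2$ would give a point in no selected tile. As $\ell/2-5\ge\ell/4$, it suffices to prove
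$$e_i\le e_{i+1}+Q\beta_i+5/\ell.\tag{7}$$

Fix a block of level $i$, the entries of the time before $r_i$, and $\lfloor\tau_i/J_i\rfloor$. Write $J=J_i$, and choose $\sigma$, $\pi$ and $\tau=\tau_i\bmod J$ uniformly. For a node $v$ of the block, let $a(v,\tau)$ be the value of its current child block. This does not depend on $\sigma$ or $\pi$. Fix a node of least value in each child block, and call $v$ *lucky* at $\tau$ if it points to that node. These events are independent over all pairs $(v,\tau)$, each with probability $1/J_{i+1}$.

Condition on $\sigma$. For a set $B$ of nodes, call $\tau$ *bad for $B$* if, for some $g\in\{0,\dots,\ell\}$, the set $\{v\notin B:a(v,\tau)\le g\}$ or its special part has at least $J/\ell^5$ members but no lucky one. These events are independent over $\tau$, and each has probability at most $2(\ell+1)e^{-\ell^5}\le e^{-\ell^4}$. So the probability that some $B$ has at least $J/\ell^2$ bad values of $\tau$ is at most $4^Je^{-\ell^2J}\le\ell^{-2}$.

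Let $B$ now be the set of nodes whose current tiles are selected. It does not depend on $\tau$, so $\tau$ is bad for it with probability at most $2/\ell^2$. This case contributes at most $2/\ell$ to the expected value of the block.

Suppose that $\tau$ is not bad. Let $g$ be the least integer such that $a(v,\tau)\le g$ for at least $2J/\ell^2$ nodes. Let $f_\sigma$ be the fraction of special nodes with $a(v,\tau)>g$. We claim that the value of the block is at most
$$g+f_\sigma+Q|B|/J+\ell^{-2}.$$
If $|B|\ge J/\ell^2$, this expression is at least $\ell$. Otherwise some lucky node outside $B$ has $a(v,\tau)\le g$, so the value is at most $g+1$. If it equals $g+1$, then fewer than $J/\ell^5$ special nodes outside $B$ have $a(v,\tau)\le g$. Counting the $J/Q$ special nodes then gives $1\le f_\sigma+Q|B|/J+\ell^{-2}$, and the claim follows.

The number $g$ does not depend on $\sigma$, and the average of $f_\sigma$ over $\sigma$ is the fraction of all nodes with $a(v,\tau)>g$. Fewer than $2J/\ell^2$ nodes have $a(v,\tau)<g$. So the average of $g+f_\sigma$ exceeds the average of $a(v,\tau)$ by at most $2/\ell$. Averaging over the fixed choices gives (7). ∎

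*Proof of the lower bound in Theorem 2.* Let $D=d_\ell$. For each $s=D+1,\dots,2D$, place $2^{2D-s}$ boxes of height $s$ side by side on one common row of leaves. The boxes are dyadically nested. Measure widths in units of the span of one root, and let $V$ be the total width. A box of height $s$ then has width $\Phi_1=2^{s-2D}V$.

Create an interval for each point of each box by sweeping the leaves from left to right. At a leaf, first list the left endpoints of the points on that leaf, by height and then by time. Then list the right endpoints of the points whose box ends at that leaf, by height, then time, then leaf. In the resulting circle graph:

1. two points of one box are adjacent exactly when they form a weak chain;
2. points $p,p'$ of different boxes, of heights $s\le s'$, are adjacent exactly when the leaf of $p'$ lies in the box of $p$ and is not left of the leaf of $p$.

*Integral covers.* Consider a clique whose lowest box has height $t$. It meets at most one box of each height $s\ge t$. There it is a weak chain confined to a fraction $2^{t-s}$ of the width. Say that this chain has *type* $i$ if $W_{i+1}<2^{t-s}\le W_i$, where $W_{\ell+1}=0$. By (6) and the choice of $D$, a clique has type $i$ in at most $3d_i$ boxes.

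A chain of type $i$ passes through at most $\Phi_i+1$ nodes of level $i$. Being a weak chain, it meets at most $2\Phi_i$ tiles of that level. Select these tiles.

Suppose a minimum clique cover has $N_i$ chains of type $i$ in a given box. Then $\beta_i\le2N_i/(K_i\Phi_1)$, and Lemma 6 gives
$$\sum_i\frac{N_i}{K_i}\ge\frac{\ell\,\Phi_1}{8Q}.$$
Sum this over all boxes. Each clique contributes at most $\sum_i3d_i/K_i=3A\ell$ to the left side, and the widths sum to $DV$. Hence
$$\theta\ge\frac{DV}{24AQ}.\tag{8}$$

*A fractional cover.* In a box of height $s$, divide the nodes of level $i$ into groups of $Q$ consecutive nodes. Number the groups and the $\Phi_i/q_i$ periods of level $i$ from 0. For $\gamma\in\mathbb Z$, *thread* $\gamma$ consists, over all periods $a$, of the points of period $a$ whose paths use the special node of group $\gamma+a$, if that group exists.

A thread is a weak chain, and every point lies in threads of at least $\ell/2$ different levels. Thread $\gamma$ lies in an interval that starts at offset $\gamma Q/K_i$ from the left end of its box and has length at most $\Phi_1Q/q_i$. Call the left end of this interval its *start*.

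Give the thread the unique *shift* $e\in(d_i/4,d_i/2]$ with $e\equiv\gamma\pmod{d_i/4}$. Different levels have disjoint ranges of shifts. In a box, the starts of the threads with a given shift are spaced exactly $\Delta=AQ/4$ apart, whatever their level.

Fix an integer $t\in[D/2,2D]$ and a dyadic interval $I$ of width $2^{t-2D}V$. For each shift $e$, consider the threads with shift $e$ in the box of height $t+e$ that contains $I$, if there is such a box. Restrict these threads to $I$.

Their lengths are at most $|I|Q2^{e-d_i}\le|I|Q2^{-e}$. Put $b_e=\lceil|I|Q2^{-e}/\Delta\rceil+1$. All shifts lie in $(A/4,D/2]$, and $|I|\ge2^{D/2}$, so
$$\sum_eb_e\le\frac{|I|Q2^{-A/4}}{\Delta}+D\le\frac{|I|}{\Delta}.$$

Index these threads by $\lfloor x/\Delta\rfloor$, where $x$ is the start measured from the left end of $I$. A thread with shift $e$ that meets $I$ has index in $[-b_e,|I|/\Delta)$. For each integer $\nu$, take the union over $e$ of the restricted threads with shift $e$ and index $\nu+\sum_{e'<e}b_{e'}$.

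In such a union, pieces from higher boxes lie to the right of pieces from lower boxes, and all pieces lie in $I$. So the union is a clique. At most $2|I|/\Delta$ of these unions are nonempty.

Over all $t$ and $I$ we obtain at most $4DV/\Delta$ cliques. Every point lies in at least $\ell/2$ of them, since its threads of different levels are used with different values of $t$. Giving each clique weight $2/\ell$ yields
$$\theta^*\le\frac{32DV}{\ell AQ}.$$
Together with (8), this gives $\theta/\theta^*\ge\ell/768$.

Finally, $V=2^{O(D)}$ and a box has at most $VJ_1$ times, so the graph has $2^{O(D)}$ vertices. Since $d_1=\ell^{30\ell}$ and $d_{i+1}\le2^{3d_i}$, the iterated logarithm of its size is $O(\ell)$. Adding adjacent twins of a vertex changes neither $\theta$ nor $\theta^*$, so the bound holds for every large $n$. ∎

## 4. Discussion

Three questions remain. First, Theorem 2 leaves the exponent of $\log^* n$ between 1 and 2. The extra factor in the upper bound arises because different depths of the recursion use separate cliques.

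Second, the lower bound rules out a constant ratio against $\theta^*$, but it is not a hardness result. We do not decide whether a constant-factor approximation exists.

Finally, the logarithmic algorithms of [8, 14] also apply to interval filament graphs. Our argument relies on the order being two-dimensional, and we do not know the integrality gap for that larger class.
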